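\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\alg}{\mathcal{A}}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\otr}{\mathrm{OTR}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\dmax}{d_T^{\max}}

\title{A Short Proof of the Linear Upper Bound\\
for the Online Transportation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harada and Itoh proved that the online transportation problem with $m$ server
sites has a deterministic $(8m-5)$-competitive algorithm. The simplest proof we
know of, due to Arndt, Moseley, Pruhs and Uetz, simulates a relaxed problem in
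which requests evict one another.

We give a direct, self-contained proof of about one page, with ratio $8m-7$. A
site that becomes full receives a permanent pointer to a free site, and a
request follows pointers from its nearest site. We show that the length of the
pointer chain from a site is a Lipschitz function of that site. The competitive
ratio then follows from a telescoping sum.
\end{abstract}

\section{Introduction}

\subsection{Background}

In the \emph{online transportation problem}~\cite{KP95}, written $\otr(k,m)$,
there are $k$ servers, distributed over $m$ sites of a metric space. Requests
appear one at a time. Each must be given an unused server before the next one
appears, and the aim is to keep the total distance between requests and their
servers small.

When $k=m$ this is \emph{online metric matching}, whose optimal deterministic
competitive ratio is $2m-1$~\cite{KP93,KMV94}. Treating every server as a
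separate site gives only $2k-1$ in general, and $k$ may be arbitrarily larger
than $m$. The following conjecture says that capacities should cost nothing.

\begin{conjecture}[Kalyanasundaram and Pruhs~\cite{KP98}]\label{conj}
Some deterministic algorithm is $(2m-1)$-competitive for $\otr(k,m)$.
\end{conjecture}

The first bound linear in $m$ was the ratio $8m-5$ of Harada and
Itoh~\cite{HI25}. Arndt et al.~\cite{AMPU26} obtained $8m-7$ with a much shorter
argument. Two recent preprints lower the coefficient of $m$ to about
$6.66$~\cite{SDR26} and $5.64$~\cite{Jeang26}.

\subsection{Our contributions}

We describe an algorithm called \emph{Forwarding} and prove that it is
$(8m-7)$-competitive (Theorem~\ref{thm-main}). This implies the main theorem
of~\cite{HI25} for every metric space and all capacities. As in~\cite{HI25}, a
request takes $O(m)$ time.

The contribution is the simplicity of the proof. The arguments
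of~\cite{HI25,AMPU26,SDR26,Jeang26} all follow a second assignment alongside
the real one: a hybrid run, a virtual assignment with evictions, or an auxiliary
matching with dual weights. They must then control how that assignment changes
as requests arrive. We have no second assignment, and our two lemmas about the
algorithm concern only the order in which the sites become full. Capacities
enter through a single observation: the algorithm and the optimum use each site
equally often. No external result is needed.

A short addendum lowers the coefficient of $m$ to $4/\ln 2<5.78$
(Theorem~\ref{thm-shift}). We do not improve on the ratio of~\cite{Jeang26}.

\subsection{Our techniques}

\subsubsection*{Reduction to a Lipschitz bound}

Suppose that each site, on becoming full, is given a pointer to a free site, and
that pointers never change. At the end, the pointers form a tree directed
towards the site that became full last. Let $\Phi(u)$ be the length of the chain
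of pointers from $u$ to that site. A request forwarded from $u$ to $s$ travels
$\Phi(u)-\Phi(s)$. The sum of these differences is unchanged if the destinations
are permuted, so we may replace our destinations by those of the optimum. It
therefore suffices to choose the pointers so that $\Phi$ is $O(m)$-Lipschitz.

\subsubsection*{Overview of our algorithm}

We take a rooted minimum spanning tree of the sites and round its edge lengths
up to powers of two. A pointer avoids heavy edges as far as possible, and
subject to that it climbs as little as possible. The first preference makes the
chains from $u$ and $v$ meet before either uses an edge longer than $2d(u,v)$.
The second stops a chain from going back and forth over an edge too often: until
the meeting, each of the $m-1$ edges contributes at most $4d(u,v)$ to its
length.

\subsection{Related Work}

\noindent\textbf{Algorithms based on a spanning tree.}\quad
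The rounded minimum spanning tree and its max-weight distance come from Harada
and Itoh~\cite{HI25}, whose algorithm also exhausts a subtree before leaving it.
They analyze it by the hybrid method of Gupta and Lewi~\cite{GL12}, and pass
from unit to general capacities by a theorem of~\cite{HIM22}.

The closest work is that of Arndt et al.~\cite{AMPU26}. There, virtual requests
follow depth-first tours of growing subtrees and evict requests that are on
higher-level tours. The final levels are shown to match an optimal assignment
for the max-weight distance, and the virtual process is then converted into an
irrevocable one. Our bound of two crossings per edge and per scale parallels
their count, which is sketched informally in~\cite{HI25}. The pointers and the
function $\Phi$ take the place of the tours, the evictions, the lemma on optimal
assignments and the conversion. Jeang~\cite{Jeang26} refines~\cite{AMPU26} by,
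among other things, shifting the scales. Theorem~\ref{thm-shift} borrows his
averaging argument.

\medskip
\noindent\textbf{Primal-dual algorithms.}\quad
Seth, Das and Raghvendra~\cite{SDR26} take a different route, extending the
Robust Matching algorithm~\cite{R16}. They maintain dual weights under
augmentations and bound the cost between consecutive times at which a site
becomes full.

\medskip
\noindent\textbf{Other ideas used here.}\quad
Moving a request to its nearest site first is the reduction of Meyerson,
Nanavati and Poplawski~\cite{MNP06}. Following pointers to a representative is
familiar from union--find~\cite{GF64}. Bounding the cost of an assignment from
below by a Lipschitz function is the easy direction of Kantorovich--Rubinstein
duality~\cite{V03}. We have not seen permanent pointers, or the potential they
define, used for online transportation before.

\section{Preliminaries}

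\subsection{Definition of the Problem}

An instance $I$ of $\otr(k,m)$ consists of a metric space $(X,d)$, a set
$S\subseteq X$ of $m$ sites, positive integer capacities $c(s)$ with
$\sum_{s\in S}c(s)=k$, and requests $r_1,\dots,r_k\in X$. Only the requests are
unknown in advance. On seeing $r_t$, an online algorithm $\alg$ irrevocably
chooses a site $s_t$ that is \emph{free}, meaning that it has been chosen fewer
than $c(s_t)$ times. A site that is not free is \emph{full}. Write
$\alg(I)=\sum_t d(r_t,s_t)$, and let $\opt(I)$ be the least cost of any
assignment that respects the capacities. The algorithm is
\emph{$\alpha$-competitive} if $\alg(I)\le\alpha\cdot\opt(I)$ for all $I$.

Having exactly $k$ requests is no restriction. A shorter sequence can be
extended by one request at the position of each server that its optimal
assignment leaves unused. This does not raise the optimum or lower the online
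cost. Thus the sites become full one at a time, and all are full at the end.

\subsection{Notation for Trees}

Let $T$ be a minimum spanning tree of the complete graph on $S$ with edge
lengths $d$, rooted at any site. The \emph{weight} of an edge $e$ of $T$ is its
length rounded up to a power of two, $w(e)=2^{\lceil\log_2 d(e)\rceil}$. Hence
$d(e)\le w(e)<2d(e)$. For $u,v\in S$ we use the following notation.
\begin{itemize}
\item $P(u,v)$ is the path in $T$ from $u$ to $v$.
\item $\dmax(u,v)$ is the largest weight of an edge of $P(u,v)$, and is $0$ if
$u=v$.
\item $\up(u,v)$ is the number of edges that $P(u,v)$ traverses towards the
root.
\end{itemize}
A site is \emph{below} an edge $e$ if its path to the root contains $e$.

\subsection{A Lemma from Prior Work}

\begin{lemma}[Harada and Itoh~\cite{HI25}]\label{lem-mst}
For all $u,v\in S$, we have $\dmax(u,v)\le 2d(u,v)$.
\end{lemma}

\begin{proof}
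Every edge $e$ of $P(u,v)$ has $d(e)\le d(u,v)$, since otherwise replacing $e$
by $uv$ would give a shorter spanning tree. Hence $w(e)\le 2d(u,v)$.
\end{proof}

\section{New Algorithm: Forwarding}

\begin{definition}[Forwarding]
The algorithm $\alg$ handles a request $r$ in two steps.
\begin{enumerate}
\item Start at a site nearest to $r$, whether free or full. While the current
site $a$ is full, move to $\nxt(a)$. Assign $r$ to the free site reached.
\item If this makes a site $a$ full and free sites remain, set $\nxt(a)$
permanently to a free site $b$ that minimizes the pair
\[
\bigl(\dmax(a,b),\ \up(a,b)\bigr)
\]
in lexicographic order.
\end{enumerate}
Remaining ties are broken by a fixed order on $S$.
\end{definition}

\begin{proposition}
Forwarding is well defined and, once $T$ is known, takes $O(m)$ time per
request.
\end{proposition}

\begin{proof}
When a request arrives some site is free, so every full site has a pointer. A
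pointer from $a$ leads to a site that becomes full later than $a$. Step~1
therefore never repeats a site and ends at a free one. Step~2 needs one
traversal of $T$ from $a$.
\end{proof}

\section{Competitive analysis of Forwarding}

Fix an instance and consider the pointers at the end of the run. The
\emph{chain} from $u$ is the sequence $u,\nxt(u),\nxt(\nxt(u)),\dots$. Its sites
become full in this order, and it ends at the site that becomes full last. A
pair $(a,b)$ with $b=\nxt(a)$ is a \emph{hop}, of \emph{length} $d(a,b)$ and
\emph{level} $\dmax(a,b)$. Define
\[
\Phi(u)=\text{the total length of the hops in the chain from $u$}.
\]
A hop $(a,b)$ \emph{crosses} an edge $e$ if $e$ lies on $P(a,b)$, that is, if
exactly one of $a,b$ is below $e$. The crossing is \emph{upward} if $a$ is the
one below $e$.

\begin{lemma}\label{lem-cross}
If a hop $(a,b)$ crosses $e$ upward and a later hop $(a',b')$ of the same chain
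also crosses $e$, then $\dmax(a',b')>\dmax(a,b)$.
\end{lemma}

\begin{proof}
Let $x$ be whichever of $a',b'$ is below $e$. It comes after $a$ in the chain,
so it was free when $\nxt(a)$ was chosen. The path $P(a,x)$ stays below $e$,
whereas $P(a,b)$ climbs through $e$, so $\up(a,x)<\up(a,b)$. Since $b$ was
nevertheless chosen, $\dmax(a,x)>\dmax(a,b)$.

The paths $P(a,b)$ and $P(a',b')$ share the edge $e$, so their union is
connected and contains $P(a,x)$. The heaviest edge of $P(a,x)$ is too heavy to
lie on $P(a,b)$. It therefore lies on $P(a',b')$.
\end{proof}

\begin{lemma}\label{lem-lip}
For all $u,v\in S$, we have $\Phi(u)-\Phi(v)\le 4(m-1)\,d(u,v)$.
\end{lemma}

\begin{proof}
Put $W=\dmax(u,v)$ and delete from $T$ all edges of weight greater than $W$. Let
$C$ be the component containing $u$ and $v$, and let $z$ be the site of $C$ that
becomes full last. When any other site $a\in C$ becomes full, $z$ is still free.
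Hence $\dmax(a,\nxt(a))\le\dmax(a,z)\le W$, and so $\nxt(a)\in C$. It follows
that the chains from $u$ and from $v$ both reach $z$, using only hops of level
at most $W$. In particular, $\Phi(v)\ge\Phi(z)$.

For an edge $e$ of $T$, let $n_e$ be the number of hops that cross $e$ in the
chain from $u$ up to $z$. These crossings alternate in direction. Group them
into consecutive pairs and select the upward one from each pair. If $n_e$ is
odd, also select the last crossing. By Lemma~\ref{lem-cross}, the
$\lceil n_e/2\rceil$ selected hops have strictly increasing levels. Each level
is a power of two between $w(e)$ and $W$, and hence a multiple of $w(e)$. Thus
$\lceil n_e/2\rceil\le W/w(e)$.

By the triangle inequality, a hop is no longer than the sum of the lengths of
the edges it crosses. Therefore
\begin{equation}\label{eq-lip}
\Phi(u)-\Phi(v)\le\Phi(u)-\Phi(z)\le\sum_{e\in E(T)}n_e\,d(e)
\le 2W\sum_{e\in E(T)}\frac{d(e)}{w(e)}.
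\end{equation}
The last sum is at most $m-1$, and $W\le 2d(u,v)$ by Lemma~\ref{lem-mst}.
\end{proof}

\begin{theorem}\label{thm-main}
Forwarding is a deterministic $(8m-7)$-competitive algorithm for $\otr(k,m)$.
\end{theorem}

\begin{proof}
Let $u_t$ be the nearest site at which $r_t$ starts. Let $s_t$ and $o_t$ be its
sites under Forwarding and under an optimal assignment. Then
$d(r_t,u_t)\le d(r_t,o_t)$, and consequently $d(u_t,o_t)\le 2d(r_t,o_t)$.

Pointers never change, so $s_t$ lies on the chain from $u_t$, and
$d(u_t,s_t)\le\Phi(u_t)-\Phi(s_t)$ by the triangle inequality. Both assignments
use each site $s$ exactly $c(s)$ times, so $\sum_t\Phi(s_t)=\sum_t\Phi(o_t)$.
With Lemma~\ref{lem-lip} we obtain
\begin{align*}
\alg(I)
&\le\sum_t\bigl(d(r_t,u_t)+\Phi(u_t)-\Phi(s_t)\bigr)
 =\sum_t\bigl(d(r_t,u_t)+\Phi(u_t)-\Phi(o_t)\bigr)\\
&\le\sum_t\bigl(d(r_t,o_t)+4(m-1)\,d(u_t,o_t)\bigr)
 \le\bigl(1+8(m-1)\bigr)\opt(I).\qedhere
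\end{align*}
\end{proof}

This completes the proof of the theorem of Harada and Itoh. Shifting the scales,
as Jeang~\cite{Jeang26} does, gives a better constant with little extra work.

\begin{theorem}\label{thm-shift}
Some deterministic algorithm is
$\bigl(1+\frac{4}{\ln 2}(m-1)\bigr)$-competitive for $\otr(k,m)$.
\end{theorem}

\begin{proof}
For $\theta\in[0,1)$, run Forwarding with the weights
$w_\theta(e)=2^{\theta+\lceil\log_2 d(e)-\theta\rceil}$. We used only two facts
about the weights: $d(e)\le w(e)<2d(e)$, and the larger of any two weights is a
multiple of the smaller. Both still hold. Keeping the last sum
of~\eqref{eq-lip} in place of $m-1$, the proof of Theorem~\ref{thm-main} gives
the ratio $1+8\sum_e d(e)/w_\theta(e)$. For each $e$,
\[
\int_0^1\frac{d(e)}{w_\theta(e)}\,\mathrm{d}\theta
=\int_0^1 2^{-x}\,\mathrm{d}x=\frac{1}{2\ln 2}.
\]
So the sum is at most $(m-1)/(2\ln 2)$ for some $\theta$. This $\theta$ depends
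only on $T$ and can be fixed before the first request.
\end{proof}

\section{Conclusion}

Permanent pointers reduce online transportation to a problem with no requests
and no capacities. The points of an $m$-point metric space are deleted in an
adversarial order, each deleted point except the last must choose a surviving
parent, and depth in the resulting tree should be Lipschitz.
Lemma~\ref{lem-lip} achieves the Lipschitz constant $4(m-1)$. By the proof of
Theorem~\ref{thm-main}, any rule with constant $L$ yields a
$(2L+1)$-competitive algorithm. We leave open the best value of $L$, as well as
Conjecture~\ref{conj} itself.

\end{document}
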